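\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}

\newtheorem{observation}[theorem]{Observation}
\newcommand{\vstar}{{\nu^*}}
\newcommand{\spdag}{\mathrm{dag}}
\newcommand{\sweep}{\textsc{sweep}}
\newcommand{\update}{\textsc{update}}
\newcommand{\runin}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}
\title{A Simpler Algorithm for Fully Dynamic Betweenness Centrality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Pontecorvi and Ramachandran showed that all shortest paths and all betweenness
centrality scores of an $n$-vertex directed graph with positive weights can be
maintained under vertex updates in amortized time $O(\vstar^2\log^2 n)$. Here
$\vstar\ge n$ bounds the number of edges on shortest paths through one vertex.
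We give a short, self-contained proof of this theorem, which also improves the
bound to $O(n\vstar\log^2 n)$. The idea is to fix one shortest path for each
pair of vertices and to keep ties only in the last edge. The algorithm then
becomes a single Dijkstra-like procedure, run once on each of $O(\log n)$
nested subgraphs.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a directed graph with $n$ vertices, $m$ edges and positive
edge weights $w$. Write $\sigma_{st}$ for the number of shortest paths (SPs)
from $s$ to $t$, and $\sigma_{st}(v)$ for the number of these that visit $v$.
The \emph{betweenness centrality} (BC) of $v$, a standard way to rank the
vertices of a network, is $BC(v)=\sum\sigma_{st}(v)/\sigma_{st}$, summed over
all $s,t\ne v$ with $\sigma_{st}>0$. Brandes~\cite{Brandes01} computes all the
scores in $O(mn+n^2\log n)$ time from the $n$ single-source SP dags.
Maintaining these dags while the graph changes is the \emph{all pairs all
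shortest paths} (APASP) problem~\cite{NPR14b}.

If one SP per pair is enough, a vertex update takes amortized time
$O(n^2\log^3 n)$ by the method of Demetrescu and Italiano~\cite{DI04}, and
$O(n^2\log^2 n)$ by that of Thorup~\cite{Thorup04}. For APASP and BC, Nasre,
Pontecorvi and Ramachandran gave incremental~\cite{NPR14} and
decremental~\cite{NPR14b} algorithms, and Pontecorvi and Ramachandran gave two
fully dynamic ones~\cite{PR14,PR15,PR15i}. Table~\ref{tab:results} lists the
bounds. The faster fully dynamic algorithm, \textsc{ffd}~\cite{PR15}, is
intricate, and we know of no other proof of its bound. This paper gives a
simpler one.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
\hline
\textbf{Paper} & \textbf{Update type} & \textbf{Time}\\
\hline\hline
Brandes~\cite{Brandes01} & static & $O(mn+n^2\log n)$\\
Nasre et al.~\cite{NPR14} & incremental & $O(n\vstar)$\\
Nasre et al.~\cite{NPR14b} & decremental & $O(\vstar^2\log n)$ amortized\\
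Pontecorvi and Ramachandran~\cite{PR14} & fully dynamic & $O(\vstar^2\log^3 n)$ amortized\\
Pontecorvi and Ramachandran~\cite{PR15} & fully dynamic & $O(\vstar^2\log^2 n)$ amortized\\
\textbf{This paper} & fully dynamic & $O(n\vstar\log^2 n)$ amortized\\
\hline
\end{tabular}
\medskip
\caption{Exact BC in weighted directed graphs}
\label{tab:results}
\end{table}

\runin{Our Results.}
A \emph{vertex update} on $v$ changes the edges incident on $v$, and their
weights, in any way. We treat an absent vertex as an isolated one, so this
includes inserting and deleting $v$. As in~\cite{PR15}, arithmetic on weights
and path counts has unit cost, and we assume $\vstar=\Omega(n)$. Adjusting
constants, we take $n\le\vstar\le n^2$.

\begin{theorem}\label{th:main}
Let $G_0,G_1,\dots,G_T$ be the $n$-vertex directed graphs with positive weights
that arise in a sequence of $T=\Omega(n)$ vertex updates. Suppose that in every
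vertex-induced subgraph of every $G_t$, at most $\vstar$ edges lie on shortest
paths through any one vertex. Then APASP and all BC scores can be maintained
deterministically in amortized time $O(n\vstar\log^2 n)$ per update,
preprocessing included. In particular, the amortized time is
$O(\vstar^2\log^2 n)$.
\end{theorem}

The last sentence is Theorem~1 of~\cite{PR15}, and the case $\vstar=O(n)$ is
Theorem~2 there. Our proof uses only heaps and balanced search trees as black
boxes.

\runin{Discussion of the parameter $\vstar$.}
The algorithm does not need to know $\vstar$, and the analysis uses only that
each single-source SP dag has at most $\vstar$ edges. Our bound is thus within
a factor $O(\log^2 n)$ of the bound $n\vstar$ on the total size of the dags. It
is $o(n^3)$ whenever $\vstar=o(n^2/\log^2 n)$, whereas the earlier bound is
$o(n^3)$ only for $\vstar=o(n^{3/2}/\log n)$. The space can be kept to
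$O(n(m+n)\log n)$, compared with $\widetilde O(m\vstar)$ in~\cite{PR15}.

\runin{Overview of the Paper.}
Section~\ref{sec:bc} reduces BC to APASP, and Section~\ref{sec:bkg} identifies
the ideas we take from earlier work. Sections~\ref{sec:ds} and~\ref{sec:algo}
give the data structures and the algorithm. Section~\ref{sec:features} explains
why they are simpler than before, and Section~\ref{sec:proof} contains the
analysis.

\section{Fully Dynamic Betweenness Centrality}\label{sec:bc}

Let $d(x,y)$ be the distance from $x$ to $y$ in a graph $H$. We set
$d(x,y)=\infty$ if there is no path, and $w(b,y)=\infty$ if $(b,y)$ is not an
edge of $H$. Define
\[
B(x,y)=\{\,b : d(x,b)+w(b,y)=d(x,y)<\infty\,\}.
\]
The SP dag rooted at $x$, written $\spdag(x)$, consists of the edges $(b,y)$
with $b\in B(x,y)$. We call $d$ and $B$ the \emph{tables} of $H$, and add a
subscript when the graph is not clear. In every graph we consider,
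$\sum_{x,y}|B(x,y)|\le n\vstar$.

The tables solve APASP, and they give the BC scores by Brandes's
accumulation~\cite{Brandes01}, as follows. Fix a source $s$. A forward pass
over $\spdag(s)$ computes $\sigma_{ss}=1$ and
$\sigma_{sy}=\sum_{b\in B(s,y)}\sigma_{sb}$. Let $g_s(v)$ be the sum, over all
paths in $\spdag(s)$ that start at $v$ and have at least one edge, of
$1/\sigma_{st}$, where $t$ is the end of the path. Splitting these paths by
their first edge, and splitting an SP from $s$ to $t$ at $v$, gives
\[
g_s(v)=\sum_{(v,y)\in\spdag(s)}\Bigl(\frac1{\sigma_{sy}}+g_s(y)\Bigr),
\qquad
BC(v)=\sum_{s\ne v}\sigma_{sv}\,g_s(v).
\]
A backward pass computes $g_s$. All path counts and scores therefore cost
$O(n\vstar)$ time. We recompute them after each update, so it remains to
maintain the tables.

\section{Background}\label{sec:bkg}

\runin{The \texttt{DI} method~\cite{DI04}.}
Demetrescu and Italiano make SPs unique and store the \emph{locally shortest}
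paths, those whose proper subpaths are all SPs. They keep these in one priority
queue per pair, and they form them in Dijkstra order by joining two overlapping
SPs. Under deletions, each such path is charged to the update that destroys it.
We use the queues, the joining and the charging.

\runin{The \texttt{Thorup} method~\cite{Thorup04}.}
Thorup handles insertions with $O(\log n)$ nested decremental graphs, rebuilt
on the schedule of a binary counter (compare Bentley and Saxe~\cite{BS80}).
Each level has a set of \emph{centers} and generates only paths that contain
one. We use this level system.

\runin{The tuple methods~\cite{NPR14b,PR14,PR15}.}
These extend the two methods above to APASP. They group locally shortest paths
into \emph{tuples} with a common first and last edge, and maintain the number
of paths in each tuple. Our count in Lemma~\ref{lem:cand}(b) is a one-sided
version of the $O(\vstar^2)$ bound in~\cite{NPR14b} on the tuples through a
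vertex.

\medskip
Lexicographic tie-breaking (see, e.g.,~\cite{ACK17}) and lazy deletion from
priority queues are standard. What we add is the asymmetric
Definition~\ref{def:cand}, and a procedure built on it in which levels share
only their tables.

\section{Data Structures}\label{sec:ds}

\subsection{The Level System}

Let $r=\lceil\log_2 n\rceil$. At time $t$, for $0\le i\le r$, let
$t_i=2^i\lfloor t/2^i\rfloor$ and let $U_i$ be the set of vertices updated at
times in $(t_i,t]$. The graph of \emph{level} $i$ is $\Gamma_i=G_t-U_i$, and
$\Gamma_{r+1}$ is the empty graph. For $i<r$, the set $C_i$ of \emph{centers}
consists of the vertices updated at times in $(t_{i+1},t_i]$, and $C_r=V$. A
\emph{phase} of level $i$ is a maximal interval of times with the same $t_i$,
so it has at most $2^i$ steps.

\begin{observation}\label{obs:levels}
We have $\Gamma_0=G_t$ and $\Gamma_{i+1}=\Gamma_i-C_i$. Within a phase of level
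$i$, the set $C_i$ is fixed and has size at most $2^i$, and the only change to
$\Gamma_i$ from one step to the next is the deletion of at most one vertex.
\end{observation}
\begin{proof}
We have $U_0=\emptyset$ and, for $i<r$, $U_{i+1}=U_i\cup C_i$. The value $t_i$
determines $t_{i+1}$, and $t_i-t_{i+1}\in\{0,2^i\}$. Also $|C_r|=n\le2^r$. An
update within a phase changes only edges incident on a vertex that then belongs
to $U_i$. \qed
\end{proof}

\subsection{Candidates}

Number the vertices. If $d(x,y)<\infty$, let $\pi(x,y)$ be the SP from $x$ to
$y$ whose vertex sequence, read backwards from $y$, is lexicographically least.
Thus $\pi(x,x)$ is the one-vertex path, and for $x\ne y$,
\begin{equation}\label{eq:pi}
\pi(x,y)=\pi(x,b)\,y,\qquad\text{where } b=\min B(x,y).
\end{equation}

\begin{definition}\label{def:cand}
A \emph{candidate} is a walk $\pi(x,b)\,y$, with $x\ne b$, that becomes a
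shortest path when its first vertex is removed. Equivalently, $b\in B(a,y)$,
where $a$ is the second vertex of $\pi(x,b)$.
\end{definition}

Only the part $\pi(x,b)$ must win the tie-break. The part from $a$ to $y$ may
be tied with other SPs.

\subsection{The Structures of One Level}\label{sec:level}

Fix a level $i$, and write $H=\Gamma_i$ and $C=C_i$. Let $H^-$ be the graph of
this level one step earlier, or the empty graph at the first step of a phase.
The symbols $B^-$ and $\pi^-$ refer to $H^-$. A candidate of $H$ is \emph{new}
if it is not a candidate of $H^-$, and \emph{central} if it contains a vertex
of $C$. Between steps, the level keeps only its tables and the following
queues.

\runin{Queues.}
For each pair $(x,y)$, the queue $Q(x,y)$ is a set of \emph{entries} $(k,b)$,
where $k$ is a finite key and $b$ is a vertex. It is stored as a balanced
search tree, ordered by $k$ and then $b$. The entry is \emph{valid} if
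$k=d(x,b)+w(b,y)$ in $H$. The \emph{entry of a walk} $p=\pi(x,b)\,y$ is the
valid entry $(w(p),b)$, and it belongs in $Q(x,y)$. The queues may contain
invalid entries. We require only that after each step:
\begin{equation}\label{eq:inv}
\text{the queues contain the entry of every central candidate of $H$.}\tag{I}
\end{equation}

\runin{Extension lists.}
The following lists are built afresh at each step:
\[
L(a,b)=\{x : a\text{ is the second vertex of }\pi(x,b)\},\qquad
R(a,b)=\{y : b\in B(a,y)\}.
\]
By Definition~\ref{def:cand}, the candidates are exactly the walks
$\pi(x,b)\,y$ with $x\in L(a,b)$ and $y\in R(a,b)$ for some $a$. Each list
element carries up to two marks. (An undefined $\pi^-(x,b)$ counts as different
from $\pi(x,b)$.)
\begin{center}
\begin{tabular}{c|c|c}
 & marked \emph{new} if & marked \emph{central} if\\
\hline
$x\in L(a,b)$ & $\pi(x,b)\ne\pi^-(x,b)$ & $\pi(x,b)$ contains a vertex of $C$\\
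$y\in R(a,b)$ & $b\notin B^-(a,y)$ & $y\in C$
\end{tabular}
\end{center}
Definition~\ref{def:cand}, applied to $H^-$, shows that the candidate is new
exactly when $x$ or $y$ is marked new. Likewise it is central exactly when $x$
or $y$ is marked central. Call $x$ and $y$ \emph{partners} if between them they
carry both marks. Then \emph{the pairs of partners are exactly the new central
candidates}. We store each list as four sublists, one for each set of marks.
The partners of an element then fill whole sublists, and can be listed in
constant time plus constant time per partner.

\section{The Algorithm}\label{sec:algo}

At each time $t=0,1,\dots,T$ we run Algorithm~\ref{alg:update}. By
Observation~\ref{obs:levels}, when it reaches a level, the tables of $H-C$ have
just been computed by the level before.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\FOR{$i=r$ down to $0$}
  \STATE {\bf if} $2^i$ divides $t$ {\bf then} start a phase: empty the queues and tables of level $i$
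  \STATE \sweep$(\Gamma_i,C_i)$
\ENDFOR
\STATE compute the BC scores from the tables of $\Gamma_0$ (Section~\ref{sec:bc})
\end{algorithmic}
\caption{\update$(t)$}\label{alg:update}
\end{algorithm}

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\STATE $D(x,x)\gets0$ and $D(x,y)\gets\infty$ for $x\ne y$; start with empty lists $L$, $R$ and an empty table $B$
\STATE {\bf for} each edge $(x,y)$ of $H$ {\bf do} insert $(w(x,y),x)$ into $Q(x,y)$ \label{s:edges}
\STATE {\bf for} each $x,y$ and $b\in B_{H-C}(x,y)$ {\bf do} insert $(d_{H-C}(x,y),b)$ into $Q(x,y)$ \label{s:import}
\WHILE{some pair $(x,y)$ of vertices of $H$ has $D(x,y)=\infty$ and $Q(x,y)\ne\emptyset$}
  \STATE among such pairs, choose $(x,y)$ so that the least key $k$ in $Q(x,y)$ is smallest \label{s:choose}
  \STATE delete from $Q(x,y)$ each entry $(k,b)$ with $D(x,b)+w(b,y)\ne k$ \label{s:test}
  \STATE $S\gets\{b : (k,b)\in Q(x,y)\}$ \label{s:collect}
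  \IF{$S\ne\emptyset$}
    \STATE $D(x,y)\gets k$; $B(x,y)\gets S$ \COMMENT{the pair $(x,y)$ is now \emph{settled}}
    \STATE add $x$ to $L(a,y)$, where $a$ is the second vertex of $\pi(x,y)$, and \emph{join} \label{s:left}
    \STATE {\bf for} each $b\in S$ {\bf do} add $y$ to $R(x,b)$, and \emph{join}
  \ENDIF
\ENDWHILE
\STATE return the tables $D$ and $B$
\end{algorithmic}
\caption{\sweep$(H,C)$}\label{alg:sweep}
\end{algorithm}

To \emph{join} an element just added to $L(a,b)$ or $R(a,b)$, we list its
partners that are already in the other list. For each resulting pair
$x\in L(a,b)$, $y\in R(a,b)$, we insert $(D(x,b)+w(b,y),\,b)$ into $Q(x,y)$.

Paths are never written out. For $\pi(x,y)$ we store only its second vertex and
whether it is new and central, in the sense of the marks on $L$. In
Step~\ref{s:left} these follow from~\eqref{eq:pi}, with $b=\min S$:
\begin{itemize}
\item the second vertex is $y$ if $b=x$, and otherwise it is that of $\pi(x,b)$;
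\item $\pi(x,y)$ is new if and only if $\pi(x,b)$ is new or $b$ is not the least element of $B^-(x,y)$;
\item $\pi(x,y)$ is central if and only if $\pi(x,b)$ is central or $y\in C$.
\end{itemize}
The one-vertex path $\pi(x,x)$ counts as not new, and is central if $x\in C$.

\begin{lemma}\label{lem:correct}
Each call to \sweep\ returns the tables of $H$ and establishes~\eqref{eq:inv}.
Its joins make exactly one insertion for each new central candidate, and no
others.
\end{lemma}

We prove this in Section~\ref{sec:correct}.

\section{New Features in the Algorithm}\label{sec:features}

\runin{Ties at one end.}
BC depends on every edge of every dag, so we cannot break all ties. But a
single SP from $x$ to $b$ is enough to test whether $(b,y)$ is in $\spdag(x)$.
A tuple through $v$ has up to $\vstar$ choices at each end, while a candidate
has only $n$ choices for its first vertex. Moreover, a candidate is one walk,
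which either contains $v$ or does not. There are no path counts to adjust or to
divide among levels.

\runin{No cleanup.}
Deleting a vertex triggers no search for obsolete entries. Step~\ref{s:test}
discards them when it meets them. Also, each level has its own queues and sees
only deletions during a phase. The historical tuples of~\cite{PR15}, and the
partial extension problem they cause, therefore do not arise.

\section{Correctness and Complexity}\label{sec:proof}

We first derive Theorem~\ref{th:main} from Lemma~\ref{lem:correct}, and then
prove that lemma independently.

\subsection{Complexity}

\begin{lemma}\label{lem:cand}
Let $H$ be an induced subgraph of some $G_t$.
\begin{enumerate}
\item[(a)] A candidate of $H$ is a candidate of every induced subgraph of $H$ that contains it.
\item[(b)] Each vertex $v$ lies on at most $3n\vstar$ candidates of $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
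(a) Let the subgraph $H'$ contain the candidate $p=\pi(x,b)\,y$. An SP of $H$
that lies in $H'$ is an SP of $H'$. This applies to $\pi(x,b)$ and to $p$
without its first vertex. Hence $d_{H'}(x,b)=d_H(x,b)$, so every SP from $x$ to
$b$ in $H'$ is one in $H$, and $\pi(x,b)$ is still the least.

(b) A candidate $p=\pi(x,b)\,y$ is determined by $(x,b,y)$, so at most $2n^2$
candidates have $v\in\{x,y\}$. If $v$ is any other vertex of $p$, then the part
of $p$ from $v$ to $y$ is an SP that ends with the edge $(b,y)$. So
$(b,y)\in\spdag(v)$, which leaves at most $\vstar$ choices for $(b,y)$ and $n$
for $x$. Finally, $2n^2+n\vstar\le3n\vstar$. \qed
\end{proof}

\begin{lemma}\label{lem:phase}
The calls to \sweep\ in one phase of level $i$ take $O(2^i n\vstar\log n)$ time
in total.
\end{lemma}
\begin{proof}
We first count insertions. By Lemma~\ref{lem:correct}, each insertion made by a
join belongs to a new central candidate. By Observation~\ref{obs:levels} and
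Lemma~\ref{lem:cand}(a), a walk remains a candidate until one of its vertices
is deleted, so it is new at most once in the phase. Charge it to the first of
its vertices to be deleted or, if none is deleted, to a center that it
contains. The walks charged to a deleted vertex $v$ are all candidates of the
last graph that contains $v$. The remaining walks are all candidates of the
last graph of the phase. By Lemma~\ref{lem:cand}(b), joins make at most
$(2^i+|C_i|)\cdot3n\vstar\le6\cdot2^in\vstar$ insertions.
Steps~\ref{s:edges} and~\ref{s:import} make at most $2n\vstar$ more per call.
The phase therefore creates $O(2^in\vstar)$ entries. This is polynomial in $n$,
so each queue operation costs $O(\log n)$.

For Step~\ref{s:choose}, we keep the eligible pairs in a heap ordered by their
least keys, and adjust it whenever a queue changes or a pair is settled. Each
iteration examines at least one entry in
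Steps~\ref{s:test}--\ref{s:collect}. An examined entry is either deleted, which
we charge to its insertion, or contributes an element to $B$, which happens at
most $n\vstar$ times per call. Each call also has $O(n^2)$ initialization work
and adds at most $n^2+n\vstar$ elements to the lists. Each of these events
costs $O(\log n)$, apart from the insertions already counted. There are at most
$2^i$ calls, and the bound follows. \qed
\end{proof}

\runin{Proof of Theorem~\ref{th:main}.}
By Lemma~\ref{lem:correct}, level $0$ holds the tables of $\Gamma_0=G_t$ after
each update. The BC scores follow in $O(n\vstar)$ time. Level $i$ has at most
$T/2^i+1$ phases, and $2^i<2n$. By Lemma~\ref{lem:phase}, its total cost is
$O((T+n)\,n\vstar\log n)$. The $r+1$ levels together cost
$O((T+n)\,n\vstar\log^2 n)$, which is $O(n\vstar\log^2 n)$ per update when
$T=\Omega(n)$. \qed

\runin{Space.}
If $H$ has $m$ edges, then at most $nm$ entries are valid, and after a call the
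tables tell us which. Whenever more than $2nm$ entries remain after a call,
discard the invalid ones. This preserves~\eqref{eq:inv}. It removes at least
half of the entries, so its cost can be charged to their insertions. A call
inserts $O(nm)$ entries. Hence all levels together use $O(n(m+n)\log n)$ space,
where $m$ is the largest number of edges in any $G_t$.

\subsection{Correctness}\label{sec:correct}

\runin{Proof of Lemma~\ref{lem:correct}.}
We use induction on the calls, in the order they are made. So the tables of
$H^-$ and $H-C$ are correct, and the queues initially contain the entry of
every central candidate of $H^-$. Below, $d$, $B$ and $\pi$ denote the true
values in $H$, and the pairs $(x,x)$ count as settled from the start. We show
that the while loop maintains the following.

\runin{Loop Invariant:}
\emph{Every settled pair has received its true distance and its true set $B$,
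and this call has deleted no valid entry.}

\medskip
This holds initially. Whenever it holds, the lists contain exactly the elements
that come from settled pairs, with the correct marks. It also implies two
claims.

\runin{Claim 1.}
\emph{Let $p=\pi(x,b)\,y$ be a central candidate with second vertex $a$. If
$(x,b)$ and $(a,y)$ are settled, then the entry of $p$ is in $Q(x,y)$.}

If $p$ is not new, its entry was present at the start. If $p$ is new, then
$x\in L(a,b)$ and $y\in R(a,b)$ are partners, and the entry was inserted when
the later of the two was added. The entry is valid, so it has not been deleted.

\runin{Claim 2.}
\emph{Let $\lambda$ be the least distance of an unsettled pair, or $\infty$ if
there is no such pair. If $(x,y)$ is unsettled and $d(x,y)=\lambda<\infty$,
then $(\lambda,b)\in Q(x,y)$ for every $b\in B(x,y)$.}

The path $p=\pi(x,b)\,y$ is an SP, and its entry is $(\lambda,b)$. This entry
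is valid, so it suffices to show that it was present at some point in the call.
If $b=x$, Step~\ref{s:edges} inserted it. If $p$ avoids $C$, then $p$ is an SP
of $H-C$, and Step~\ref{s:import} inserted it. Otherwise $p$ is a central
candidate, since a suffix of an SP is an SP. Let $a$ be its second vertex.
Weights are positive, so $d(x,b)<\lambda$ and $d(a,y)<\lambda$. Both pairs are
therefore settled, and Claim~1 applies.

\runin{Maintenance.}
Suppose that an iteration chooses the pair $(x,y)$ and the key $k$. By Claim~2,
$k\le\lambda$. An entry $(k,b)$ that survives Step~\ref{s:test} is valid,
because every finite value of $D$ is a true distance. Conversely, if $(k,b)$ is
valid, then $d(x,b)<k\le\lambda$, so $(x,b)$ is settled and the entry survives.
Thus no valid entry is deleted. If $S\ne\emptyset$, a valid entry with key $k$
exists, and
\[
d(x,y)\le k\le\lambda\le d(x,y).
\]
Hence $k=d(x,y)=\lambda$. Validity gives $S\subseteq B(x,y)$, and Claim~2 gives
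$B(x,y)\subseteq S$. So the pair is settled correctly.

\runin{Termination.}
Each iteration settles a pair or deletes an entry, and the loop inserts entries
only when it settles a pair. So the loop ends. At that point Claim~2 forces
$\lambda=\infty$. Every pair at finite distance is therefore settled, the
tables are correct, and Claim~1 gives~\eqref{eq:inv}. Each list element was
added once, so each pair of partners was joined exactly once. These pairs are
the new central candidates. \qed

\end{document}
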